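\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\eps}{\epsilon}
\newcommand{\pb}{\bar p}

\title{Survey Propagation as Belief Propagation\\ from General Initial Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maneva, Mossel and Wainwright proved that the survey propagation algorithm
$\SP(\rho)$ is belief propagation on a Markov random field over partial
assignments. Their theorem assumes that the two weights of the field sum to
one, and that the initial messages satisfy a linear equation on every edge.
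They reported that in experiments the equation soon holds by itself. We
determine when this happens for random $k$-SAT with $k$ large, in the
density-evolution setting. Write the clause density as
$\frac{2^k}{k}(\ln(k\rho)+\ln\ln(k\rho)+\zeta)$. For a broad class of initial
distributions, which includes independent uniform messages, belief propagation
approaches the $\SP(\rho)$ dynamics exponentially fast at every density outside
the window $1-\ln2-o(1)\le\zeta\le\frac12+o(1)$. Inside the window, an
arbitrarily small violation of the equation can grow to constant size and
persist. For fixed $k$ we relax both assumptions of the theorem to open
conditions. This result covers $3$-SAT at every density when $\rho\le0.6$, and
every $\rho$ when $k\ge5$ and the density is at least $2^{k+1}(\ln k)/k$.
\end{abstract}

\section{Introduction}

A random $k$-SAT formula of density $\alpha$ consists of
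$\lfloor\alpha n\rfloor$ independent uniformly chosen $k$-clauses on $n$
variables. Survey propagation (SP), due to M\'ezard, Parisi and
Zecchina~\cite{MPZ}, is a message-passing heuristic that finds solutions of
large random $3$-SAT formulas at densities close to the satisfiability
threshold. It comes from the cavity method of statistical physics, and much
effort has gone into explaining it in other terms.

One such explanation is the main theorem of Maneva, Mossel and
Wainwright~\cite{MMW}. They attach to each formula a Markov random field (MRF)
on partial assignments, with weights $\omega_o$ and $\omega_*$. Belief
propagation (BP) on this field sends three numbers $(M^s,M^u,M^*)$ from each
clause to each of its variables. The theorem says that BP coincides with a
member $\SP(\rho)$ of the survey propagation family if
$\omega_o+\omega_*=1$ and if initially $M^u=M^*$ on every edge. It thus
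describes BP on a subset of the message space whose codimension is the number
of edges. A remark following the theorem reports that $M^u$ and $M^*$ become
equal in practice even when they start apart. If so, then survey propagation
is the generic behavior of BP on this field. The present paper examines
whether that is true.

\subsection{Our contributions}

Say that BP \emph{synchronizes} if $M^u/M^*$ tends to one exponentially fast,
in a sense made precise in Section~\ref{sec:de}. Each BP iteration is then an
$\SP(\rho)$ iteration up to an exponentially small error.

Our main result, Theorem~\ref{thm:window}, removes the condition on the initial
messages for random formulas with large $k$, and identifies the densities at
which this is impossible. BP synchronizes from general random initial messages,
including the uniform ones of~\cite{MMW}, at every density outside a window
whose endpoints are
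\[
\frac{2^k}{k}\Bigl(\ln(k\rho)+\ln\ln(k\rho)+1-\ln2+o(1)\Bigr)
\quad\text{and}\quad
\frac{2^k}{k}\Bigl(\ln(k\rho)+\ln\ln(k\rho)+\tfrac12+o(1)\Bigr).
\]
The window lies far below the satisfiability threshold, which is about
$2^k\ln2$. Inside it, the hoped-for statement is false: BP started with
$M^u>M^*$ stays a constant distance away from the set $\{M^u=M^*\}$, however
small the initial difference.

We also prove results for every $k\ge3$. A failure of the condition
$\omega_o+\omega_*=1$ turns out to act as a persistent failure of the
condition $M^u=M^*$, so that the two can be treated together.
Theorem~\ref{thm:allk} gives an explicit criterion under which both need only
hold approximately. The criterion is met at all densities when
$\rho\le(e-o(1))/k$, and the constant $e$ is optimal. For fixed formulas,
Theorem~\ref{thm:fixed} gives a contraction estimate that does not depend on
the degrees, and an exact test for linear stability.

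The main step is a pair of closed scalar inequalities, valid for all $k$ and
all message distributions (Lemma~\ref{lem:key}). They follow from a
representation of the BP updates as averages, together with the Harris
inequality. Their leading constant is sharp as $k\to\infty$.

\subsection{Organization}

\begin{itemize}
\item Section~\ref{sec:back} recalls the updates and the theorem of~\cite{MMW},
and sets up density evolution.
\item Section~\ref{sec:fixed} treats fixed formulas.
\item Section~\ref{sec:allk} treats random formulas for every $k\ge3$.
\item Section~\ref{sec:window} locates the window for large $k$. Its technical
steps are proved in the appendices.
\item Section~\ref{sec:concl} lists what remains open.
\end{itemize}

\subsection{Previous work on survey propagation and belief propagation}

The case $\rho=1$ of the equivalence was obtained independently by Braunstein
and Zecchina~\cite{BZ}, also for messages of a special form. Tu, Mao and
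Zhao~\cite{TMZ} named the condition on the messages \emph{state decoupling},
and showed that in their formulation BP preserves it for $k$-SAT but not for
$3$-coloring. Chieu and Lee~\cite{CL} extended the construction to weighted
Max-SAT. These reductions concern BP on an invariant set of messages, whereas
our question is whether that set attracts. BP for closely related models also
underlies the determination of the satisfiability threshold, by Ding, Sly and
Sun~\cite{DSS} for large $k$ and by Achlioptas and Vorobyev~\cite{AV} for all
$k\ge3$. There the messages of interest are derived from a selected SP fixed
point near the threshold.

The mechanism behind the window is known in physics as \emph{bug
proliferation}. Montanari, Parisi and Ricci-Tersenghi~\cite{MPR} and Mertens,
M\'ezard and Zecchina~\cite{MMZ} computed, non-rigorously, a density below
which the one-step replica symmetry breaking solution is unstable to it. For
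$k=3$ that density is about $4.15$. For $\rho=1$, our two endpoints correspond
to the large-$k$ cavity thresholds for the appearance of a non-trivial SP
fixed point and for its stability~\cite{MMZ}. We show that this instability
also decides whether BP on the extended field reduces to SP. Cavity solutions
that count metastable states but lack the usual symmetry were studied by
Parisi and Rizzo~\cite{PR} for spin glasses. Atypical fixed points of the
whitening process were counted by Braunstein et al.~\cite{BDSZ} for hypergraph
bicoloring. None of our proofs relies on a cavity computation.

\section{Background and problem set-up}
\label{sec:back}

\subsection{Belief propagation on the extended MRF}

Let $V(a)$ be the set of variables of clause $a$. For $i\in V(a)$, the other
clauses containing $i$ fall into two sets: $C^s_a(i)$, where $i$ has the same
sign as in $a$, and $C^u_a(i)$, where it has the opposite sign. We call these
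the \emph{$s$-side} and the \emph{$u$-side}, and write $\prod_s$ and $\prod_u$
for products over the messages that they send to $i$.

The extended MRF gives a valid partial assignment a factor $\omega_*$ for each
star and a factor $\omega_o$ for each unconstrained variable. We need only its
BP updates~\cite[Section 3.3]{MMW}. The message from $i$ to $a$ is
\begin{align*}
R^s&=\textstyle\prod_uM^u\,\prod_s(M^s+M^*),\\
R^u&=\textstyle\prod_sM^u\,\bigl[\prod_u(M^s+M^*)-(1-\omega_o)\prod_uM^*\bigr],\\
R^*&=\textstyle\prod_uM^u\,\bigl[\prod_s(M^s+M^*)-(1-\omega_o)\prod_sM^*\bigr]
+\omega_*\prod_sM^*\prod_uM^*.
\end{align*}
The message from $a$ to $i$, with $j$ and $l$ ranging over
$V(a)\setminus\{i\}$, is
\[
M^s=\prod_jR^u_j,\qquad M^*=\prod_j(R^u_j+R^*_j)-\prod_jR^u_j,\qquad
M^u=M^*+\sum_j(R^s_j-R^*_j)\prod_{l\ne j}R^u_l .
\]
All messages are updated in parallel. We assume $0\le\omega_o<1$ and
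$\omega_*>0$, and set
\[
\rho=1-\omega_o,\qquad\beta=\rho/\omega_* .
\]
(At the omitted point $(\omega_o,\omega_*)=(1,0)$, one has $M^u=M^*$ after one
iteration.) Messages satisfy $M^s\ge0$ and $M^u,M^*>0$, and the updates
preserve this. Only ratios matter, so we describe a clause message by
\[
x=M^s/M^*,\qquad r=M^u/M^*,
\]
and we call $\eta=x/(1+x)$ its \emph{survey}. At a variable, put
\[
X=\textstyle\prod_u(1+x),\quad X'=\prod_s(1+x),\quad
R=\beta\prod_ur,\quad R'=\beta\prod_sr,\quad P=1/X,\quad P'=1/X'.
\]
In this notation the $\SP(\rho)$ update~\cite{BMZ,MMW} is
\[
\eta_{a\to i}=\prod_jp^\circ_j,\qquad
p^\circ=\frac{X-\rho}{Z^\circ},\qquad Z^\circ=X+X'-\rho .
\]

\begin{theorem}[{\cite[Theorem 3]{MMW}}]
\label{thm:mmw}
Suppose that \emph{(a)} $\beta=1$, and \emph{(b)} initially $r=1$ on every
edge. Then $r=1$ at all times, and the surveys evolve by $\SP(\rho)$.
\end{theorem}

\subsection{Density evolution}
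\label{sec:de}

Consider a random formula with $k\ge3$, and put
\[
d=k\alpha/2,\qquad\gamma=d/2^{k-1}=k\alpha/2^k .
\]
Let the initial clause messages be i.i.d.\ with law $\nu_0$, independently of
the formula. For each $t$, as $n\to\infty$, the message on a random edge after
$t$ iterations converges in distribution to a law $\nu_t$. This is the usual
consequence of local convergence to a Poisson tree~\cite{RU}. To obtain
$\nu_{t+1}$, take $k-1$ independent variables. Give each of them a $u$-side and
an $s$-side that are independent Poisson processes of intensity $d\nu_t$, and
apply the updates. As in the analysis of message passing
in~\cite[Section 5.3]{MMW}, our results on random formulas concern these laws.

Let $\varphi(r)=\max\{r,1/r\}-1$. For $(x_t,r_t)\sim\nu_t$, define
\[
\Lambda_t=d\,\E\eta_t,\quad m_t=\rho e^{-\Lambda_t},\quad
\Delta_t=|\ln\beta|+d\,\E[\,|\ln r_t|\wedge1\,],\quad
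\Gamma_t=|\ln\beta|+d\,\E\varphi(r_t).
\]
Then $\Delta_t\le\Gamma_t$, and the hypotheses of Theorem~\ref{thm:mmw} say
that $\Delta_0=0$.

\begin{definition}
BP \emph{synchronizes} if $\Delta_t\le C\lambda^t$ for some $C<\infty$, some
$\lambda<1$ and all $t$.
\end{definition}

By Lemma~\ref{lem:key}(i) below, the survey produced by BP at time $t+1$
differs from the $\SP(\rho)$ update of the time-$t$ surveys by at most
$2(k-1)\Delta_t$ in expectation. Similarly, the BP marginals are within
$O(\Delta_t)$ of those computed from the surveys alone.

We use three standard facts about a Poisson process $\Pi$ of finite intensity
$\lambda$~\cite{LP}. For $f\ge0$, we have
$\E\prod_{b\in\Pi}f(b)=\exp\int(f-1)\,\mathrm d\lambda$; in particular
$\E[\rho P]=m_t$. The \emph{Mecke formula} states that
$\E\sum_{b\in\Pi}f(b,\Pi)=\int\E f(b,\Pi+\delta_b)\,\lambda(\mathrm db)$. The
\emph{Harris inequality} states that $\E[fg]\le\E f\,\E g$ when $f\ge0$
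increases and $g\ge0$ decreases under the addition of points.

\section{Belief propagation on a fixed formula}
\label{sec:fixed}

\subsection{The updates as averages}

Divide the variable message by $\prod_sM^*\prod_uM^*$ and multiply it by
$\beta$. This gives
\[
(R^s,R^u,R^*)\propto\bigl(RX',\;R'(X-\rho),\;R(X'-\rho)+\rho\bigr).
\]
Thus changing $\beta$ has the same effect as adding, on each side of every
variable, a permanent message with $x=0$ and $r=\beta$. Let
$Z=R'(X-\rho)+R(X'-\rho)+\rho$, and define
\[
p=\frac{R^u}{R^u+R^*}=\frac{R'(X-\rho)}{Z},\qquad w=\frac{p}{1-p},\qquad
w^\circ=\frac{p^\circ}{1-p^\circ}=\frac{X-\rho}{X'},\qquad
\sigma=\frac{R^s}{R^*}.
\]
Substitution gives
\begin{equation}
\label{eq:var}
\frac1\sigma=(1-\rho P')+\rho P'\cdot\frac1R,\qquad
w=w^\circ\,\frac{R'\sigma}{R},\qquad
(1-p)(\sigma-1)=\frac{\rho(R-1)}{Z}.
\end{equation}
In particular, $\sigma$ lies between $1$ and $R$. At a clause, put
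$z_j=\prod_{l\ne j}p_l$ and $G(w,z)=1/(1+(1-z)w)$. Dividing the clause message
by $\prod_j(R_j^u+R_j^*)$ gives
\begin{equation}
\label{eq:cl}
\eta=\prod_jp_j,\qquad r=1+\sum_jQ_j(\sigma_j-1),\qquad
Q_j=\frac{(1-p_j)z_j}{1-\eta}=z_jG(w_j,z_j).
\end{equation}
Consider independent events of probabilities $p_j$. Then $Q_j$ is the
probability that only the $j$th fails, given that at least one fails. Hence
$\sum_jQ_j\le1$, and $r$ is a convex combination of $1$ and the $\sigma_j$.
Note also that $Q_j\le z_j$, and that when $\beta\ge1$ the condition $r\ge1$ on
all edges is preserved.

\begin{lemma}
\label{lem:point}
At every clause, $\varphi(r)\le\sum_jQ_j\varphi(\sigma_j)$. For each input $j$,
with the index suppressed,
\[
\varphi(\sigma)\le\rho P'\varphi(R)\quad\text{and}\quad
Q\varphi(\sigma)\le J\varphi(R),\quad\text{where}\quad
J=\rho P'z\,G(R'w^\circ,z)=\frac{\rho z}{X'+(1-z)R'(X-\rho)} .
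\]
\end{lemma}

\begin{proof}
The function $\varphi$ is convex, $\varphi(1)=0$ and
$\varphi(1/r)=\varphi(r)$. The first two claims therefore follow from
\eqref{eq:cl} and \eqref{eq:var}. If $R\le1$, then $\sigma\ge R$, so
$w\ge R'w^\circ$ and $Q\le zG(R'w^\circ,z)$. This proves the last claim in that
case. If $R\ge1$, then
\[
Q\varphi(\sigma)=\frac{z\rho(R-1)}{R(X'-\rho)+\rho+(1-z)R'(X-\rho)}
\le J\,(R-1).\qedhere
\]
\end{proof}

\subsection{Stability of the survey propagation messages}

\begin{theorem}
\label{thm:fixed}
Let $\beta=1$, and consider any formula whose clauses have between $2$ and $k$
variables.
\begin{enumerate}
\item[(i)] Suppose that $\rho<1/(k-1)$ and that initially
$0\le M^u-M^*\le M^s$ on every edge. Then after $t$ iterations
$0\le M^u-M^*\le((k-1)\rho)^tM^s$ on every edge.
\item[(ii)] At a fixed point of $\SP(\rho)$ with all surveys in $(0,1)$, the
spectrum of linearized BP is the union of the spectrum of linearized
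$\SP(\rho)$ and that of the non-negative matrix $B$ whose non-zero entries are
\[
B_{a\to i,\;b\to j}=\frac{\rho\,z_j}{(1-\eta_{b\to j})\,Z^\circ_j},\qquad
j\in V(a)\setminus\{i\},\quad b\in C^u_a(j).
\]
In particular, a linearly stable SP fixed point is linearly stable for BP if
and only if $B$ has spectral radius less than one.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $1\le r\le1+\tau x$ on every edge, where $\tau\le1$. Then
$R'\ge1$ and $0\le R-1\le\tau(X-1)\le\tau(X-\rho)$. By \eqref{eq:var},
$0\le(1-p)(\sigma-1)\le\rho\tau p$. By \eqref{eq:cl}, the new messages satisfy
$0\le r-1\le(k-1)\rho\tau x$.

(ii) Use the coordinates $\eta$ and $\delta=(1-\eta)(r-1)$. The update of
$\delta$ is $\sum_jz_j\rho(R_j-1)/Z_j$. It vanishes on the set
$\{\delta=0\}$, where the update of $\eta$ is $\SP(\rho)$. So the Jacobian is
block triangular, and differentiation in $\delta$ gives $B$.
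\end{proof}

\paragraph{Remarks:}
\begin{enumerate}
\item For $\rho=1$, the entries of $B$ are the bug propagation weights
of~\cite[equation (32)]{MMZ}.
\item Hypothesis (a) is necessary for exact equivalence. If $\beta\ne1$ and
$r=1$ everywhere, then every $\sigma-1$ has the sign of $\beta-1$. Hence
$r\ne1$ at the next iteration on every edge with a positive survey.
\item Hypothesis (b) cannot simply be deleted, even at fixed points. Take
$\rho=\beta=1$ and a $3$-CNF formula in which every literal occurs three times.
A constant message $(x,r)$ with $x>0$ and $r\ne1$ is a BP fixed point if
\[
3+3x+x^2=2\bigl(1+r^{-1}+r^{-2}\bigr),\qquad x=\frac{w^2}{1+2w},
\qquad\text{where}\quad w=\frac{2x(1+r+r^2)}{1+r^3x(2+x)} .
\]
Solve the first equation for $x>0$. The two sides of the second are then
$0.190\ldots$ and $0.180\ldots$ at $r=1.9$, and $0.158\ldots$ and
$0.161\ldots$ at $r=2$. So there is a fixed point with $1.9<r<2$.
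\end{enumerate}

\section{Random formulas with any clause length}
\label{sec:allk}

\subsection{One step of density evolution}

Fix a time $t$ and omit it from the notation. The quantities $p,z,J,\dots$
refer to one of the $k-1$ variables used to construct $\nu_{t+1}$. Write
$\pb=\E p$, so that
\[
\Lambda_{t+1}=d\,\pb^{\,k-1}=\gamma(2\pb)^{k-1}.
\]

\begin{lemma}
\label{lem:key}
Let $\mu=m(1+m)/2$, and let
\[
\lambda_t=m\,d\,\pb^{\,k-2}\bigl[\pb+(k-1)(1-\pb+3\Delta)\bigr].
\]
\begin{enumerate}
\item[(i)] We have $1-2\pb=\E[\rho/Z]$, $\;1-2\E p^\circ=\E[\rho/Z^\circ]$ and
$\E|p-p^\circ|\le2\Delta$.
\item[(ii)] We have $0\le1-2\pb\le\mu+4\Delta$. If $\beta\ge1$ and $r\ge1$
almost surely, then $1-2\pb\le\mu$.
\item[(iii)] If $W\ge0$ is an increasing function of the $u$-side, then
$d(k-1)\E[WJ]\le\lambda_t\E W$. Consequently
\[
\Gamma_{t+1}\le|\ln\beta|+\lambda_t\bigl(e^{\Gamma_t}-1\bigr).
\]
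\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two identities hold because the two sides are exchangeable. Let
$K=|\ln\beta|+\sum_u(|\ln r|\wedge1)$, and define $K'$ likewise from the
$s$-side. Then $\E K=\E K'=\Delta$. By \eqref{eq:var}, $w$ and $w^\circ$ differ
by a factor of at most $\exp(|\ln R|+|\ln R'|)$. Both $w/(1+w)$ and $G(w,z)$
take values in $[0,1]$ and are $1$-Lipschitz in $\ln w$. Hence
\begin{equation}
\label{eq:lip}
|p-p^\circ|\le K+K',\quad G(w^\circ,z)\le G(w,z)+K+K',\quad
G(R'w^\circ,z)\le G(w^\circ,z)+K'.
\end{equation}
The first of these completes the proof of (i).

(ii) Let $v=\rho\sqrt{PP'}\le1$. Since $X+X'\ge2\sqrt{XX'}$, we have
$\rho/Z^\circ\le v/(2-v)\le(v+v^2)/2$. Moreover $\E v^2=m^2$, and so
$\E v\le m$. Thus $\E[\rho/Z^\circ]\le\mu$. Now use (i), noting that
$Z\ge Z^\circ$ when $R,R'\ge1$.

(iii) The quantity $J$ decreases when points are added to the $u$-side, so
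$\E[WJ]\le\E W\,\E J$ by the Harris inequality. When points are added to the
$s$-side, $P'$ decreases while $G(w^\circ,z)+K'$ increases. A second
application of the Harris inequality, together with \eqref{eq:lip} and the
independence of $z$ from both sides, gives
\[
\E J\le m\,\E\bigl[z\,(G(w^\circ,z)+K')\bigr]
\le m\bigl(\E Q+3\Delta\,\pb^{\,k-2}\bigr).
\]
To bound $\E Q$, let $A=\sum_j(1-p_j)z_j$, which is at most $1-\eta$. Then
$\sum_jQ_j=A+\eta A/(1-\eta)\le A+\eta$. By symmetry among the inputs,
\[
(k-1)\E Q\le(k-1)(1-\pb)\pb^{\,k-2}+\pb^{\,k-1}.
\]
This proves the first claim. For the second, apply Lemma~\ref{lem:point} and
take $W=e^{|\ln\beta|}\prod_u(1+\varphi(r))-1$. Then $W\ge\varphi(R)$ and
$\E W=e^{\Gamma_t}-1$.
\end{proof}

\subsection{An explicit criterion}

For $L\ge0$, let $m(L)=\rho e^{-L}$ and $\mu(L)=m(L)(1+m(L))/2$, and put
\[
H(L)=L\,m(L)\,\frac{k+(k-2)\mu(L)}{1-\mu(L)} .
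\]

\begin{theorem}
\label{thm:allk}
Let $k\ge3$, $\alpha>0$ and $\rho\in(0,1]$. Suppose that some $L_0\ge0$
satisfies
\begin{equation}
\label{eq:crit}
\gamma\,(1-\mu(L_0))^{k-1}>L_0\qquad\text{and}\qquad\sup_{L\ge L_0}H(L)<1 .
\end{equation}
Then there are $c>0$, $C<\infty$ and $\lambda<1$ such that, for every
$\omega_*$ and every initial law with $\Lambda_0\ge L_0$ and $\Gamma_0\le c$,
\[
\Gamma_t\le C\bigl(\lambda^t\,\Gamma_0+|\ln\beta|\bigr)\qquad\text{for all }t.
\]
In particular, BP synchronizes if $\beta=1$.
\end{theorem}

\begin{proof}
Fix $\lambda<1$ larger than the supremum in \eqref{eq:crit}, and let $c_1>0$ be
small. Suppose that $\Lambda_t\ge L_0$ and $\Gamma_t\le c_1$. By
Lemma~\ref{lem:key}(ii), $\pb\ge(1-\mu(\Lambda_t))/2-2c_1$. By \eqref{eq:crit},
it follows that $L_1\le\Lambda_{t+1}\le\gamma$ for a constant $L_1>L_0$. For
$t\ge1$, when also $\Lambda_t\le\gamma$, the same bound on $\pb$ gives
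\[
\frac{\Lambda_t}{\Lambda_{t+1}}\,\lambda_t
=\Lambda_tm_t\Bigl[1+(k-1)\frac{1-\pb+3\Delta_t}{\pb}\Bigr]
\le H(\Lambda_t)+O(c_1).
\]
If $c_1$ is small enough, Lemma~\ref{lem:key}(iii) therefore yields
\[
\frac{\Gamma_{t+1}}{\Lambda_{t+1}}\le\lambda\,\frac{\Gamma_t}{\Lambda_t}
+\frac{|\ln\beta|}{L_1}\qquad(t\ge1).
\]
It also yields $\Gamma_1=O(\Gamma_0)$. Iterating gives the stated bound for as
long as $\Gamma_t\le c_1$. Since $|\ln\beta|\le\Gamma_0$, this condition
persists when $2Cc\le c_1$.
\end{proof}

\begin{corollary}
\label{cor:allk}
Condition \eqref{eq:crit} holds in each of the following cases.
\begin{enumerate}
\item[(i)] The density is arbitrary, $L_0=0$, and
$k\rho+\frac43(k-1)\bigl(\ln\frac1{1-\rho}-\rho\bigr)<e$. This includes
$\rho\le0.6$ for $k=3$, and $\rho\le(e-o(1))/k$ as $k\to\infty$.
\item[(ii)] The parameter $\rho$ is arbitrary, $k\ge5$,
$\alpha\ge2^{k+1}(\ln k)/k$, and $L_0=2\ln k-\frac12$.
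\end{enumerate}
\end{corollary}

\begin{proof}
(i) The first inequality in \eqref{eq:crit} holds because $\rho<1$. We have
$H=Lm\,[k+(2k-2)\mu/(1-\mu)]$ and $\mu/(1-\mu)\le\frac23m/(1-m)$. Expand in
powers of $m$, and use $Lm^j\le\rho^j/(ej)$.

(ii) For $L\ge L_0$ we have $\mu(L)\le0.88/k^2$. The functions
$(2\ln k-\frac12)/k$ and $(k-1)(\ln k)/k^2$ decrease for $k\ge5$. Hence
\[
H(L)\le1.074\,kL_0e^{-L_0}<0.97,\qquad
\gamma(1-\mu(L_0))^{k-1}\ge2\ln k-1.76\,\frac{(k-1)\ln k}{k^2}>L_0 .\qedhere
\]
\end{proof}

For $k=5$, part (ii) applies when $\alpha\ge20.61$, while the satisfiability
threshold is about $21.1$~\cite{MMZ,AV}.

\section{The exceptional window for large $k$}
\label{sec:window}

From now on $\beta=1$. We drop the assumption that the initial messages are
close to satisfying (b).

\begin{definition}
A law $\nu_0$ is \emph{admissible} if $x>0$ almost surely,
$\E[(1+x)^{s_0}+r^{s_0}+r^{-s_0}]<\infty$ for some $s_0>0$, and
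$\E\ln((1+x)r)>0$.
\end{definition}

The last condition holds automatically if $M^u$ and $M^*$ have the same
distribution, or if $M^u\ge M^*$. In particular, independent uniform
$M^s,M^u,M^*\in(0,1)$ are admissible.

\begin{theorem}
\label{thm:window}
Fix $\rho\in(0,1]$, $\eps>0$ and an admissible law $\nu_0$. For all
sufficiently large $k$, the following holds at every density
\[
\alpha=\frac{2^k}{k}\bigl(\ln(k\rho)+\ln\ln(k\rho)+\zeta\bigr)>0 .
\]
\begin{enumerate}
\item[(i)] If $\zeta\ge\frac12+\eps$ or $\zeta\le1-\ln2-\eps$, then BP
synchronizes.
\item[(ii)] Suppose that $1-\ln2+\eps\le\zeta\le\frac12-\eps$, that $r_0\ge1$
almost surely, and that $\Prob(r_0>1)>0$. Then
$\liminf_{t\to\infty}\Delta_t\ge c(\eps)$, where $c(\eps)>0$ depends only on
$\eps$.
\end{enumerate}
\end{theorem}

\paragraph{Remarks:}
\begin{enumerate}
\item The lower bound on $k$ depends on $\nu_0$ only through $s_0$, an upper
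bound on the moment, and lower bounds on $\E\eta_0$ and
$\E\ln((1+x_0)r_0)$. So in (ii) we may first fix $k$, and then start from
$(M^s,M^u,M^*)=(1,1+\tau,1)$ with $\tau>0$ as small as we please.
\item For $\zeta\ge\frac12+\eps$, the proof shows that $\Lambda_t\ge\gamma/2$
for all $t\ge1$. Thus synchronization above the window is not caused by a
collapse of the surveys.
\item The failure in (ii) is visible in the output. The BP marginal of the star
is $\rho/Z$, while the surveys alone give $\rho/Z^\circ$. When $R,R'\ge1$, we
have $Z/Z^\circ\ge1+(\min\{R,R'\}-1)(1-\rho/Z^\circ)$. So at all late times the
two marginals differ by a factor bounded away from one, at a fraction of the
variables bounded away from zero.
\end{enumerate}

The rest of this section proves the theorem. The notation $o(1)$ refers to
$k\to\infty$ and is uniform in $t$.

\subsection{The first iterations}

The first lemma shows that one iteration brings BP extremely close to
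satisfying (b), at any density. This is consistent with the experiments
in~\cite{MMW}. The issue is whether BP stays close.

\begin{lemma}
\label{lem:first}
Let $\nu_0$ be admissible. There are $s\in(0,\frac12]$ and $c>0$ such that the
following holds for all large $k$, uniformly in $\alpha$ and $\rho$. The
quantity $N_t=d\,\E\varphi(r_t)^s$ satisfies $\Delta_t\le N_t$, and:
\begin{enumerate}
\item[(i)] $N_{t+1}\le kd\,(\E p^s)^{k-2}e^{-s\Lambda_t}(e^{N_t}-1)$, where
$\E p^s\le\min\{\pb^{\,s},e^{-c}\}$.
\item[(ii)] $N_1\le e^{-c(d+k)}$. If $d\ge k^4$, then
$\Lambda_1\ge\gamma(1-e^{-cd})$.
\item[(iii)] If $d\ge k^4$ and $\gamma\le k^{3/2}$, then $N_t\le k^{-20}$ for
$1\le t\le k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:first}.
\end{proof}

At first, $\ln X$ has very large fluctuations. We next show that they die out.
A random variable has \emph{spread at most $A$} if it lies in some interval of
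length $A$ with probability at least $0.9$. Put $\xi=\exp(-k^{1/6})$. Call a
time $t$ \emph{regular} if $m_t\le1/100$, $\;d\,\E\eta_t^2\le\xi$, and $\ln X$
and $\ln R$ have spread at most $k^{4/5}$.

\begin{lemma}
\label{lem:reg}
Let $\gamma\le k^{3/2}$, and let $k$ be large.
\begin{enumerate}
\item[(i)] Suppose that $m_t\le1/100$, and that $\ln X$ and $\ln R$ have spread
at most $A\ge1$ at time $t$. Then $\ln X$ has spread at most
$\max\{A/2,k^{4/5}\}$ at time $t+1$. If $A\le k^{4/5}$, then $q=\E p^2$
satisfies $dq^{k-3}\le\xi$, and hence $d\,\E\eta_{t+1}^2\le\xi$.
\item[(ii)] Suppose that $\nu_0$ is admissible, $d\ge k^4$, and $m_t\le1/100$
for $1\le t\le t_1$, where $t_1\le k^2$. Then every time in $[3k,t_1]$ is
regular.
\item[(iii)] At a regular time, $\rho/(X+X')\ge(1-o(1))m_t/2$ with probability
$1-o(1)$. If also $\Lambda_t\ge0.95$, then $\Prob(X'<2)\le\xi/d$.
\end{enumerate}
\end{lemma}

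\begin{proof}
See Appendix~\ref{app:reg}.
\end{proof}

\subsection{Behavior near a non-trivial fixed point}

When $\Delta_t$ is small, the mass $\Lambda_t$ approximately follows the map
$\Lambda\mapsto\gamma\exp(-k\rho e^{-\Lambda}/2)$ at regular times. At a fixed
point $L$, this map has slope $\theta/2$, where $\theta=k\rho Le^{-L}$. On the
other hand, the factor $\lambda_t$ of Lemma~\ref{lem:key} is approximately
$\theta$. The window is the range $1<\theta<2$, in which the surveys are stable
but condition (b) is not. The next result makes this precise, uniformly in
$\rho$.

\begin{proposition}
\label{prop:main}
Fix $\eps\in(0,\frac12]$ and an admissible $\nu_0$, and let $k$ be large. Let
$\rho\in(0,1]$, $L\ge1$ and $\theta=k\rho Le^{-L}$, and suppose that
$\gamma=Le^{\theta/(2L)}\le k^{3/2}$.
\begin{enumerate}
\item[(i)] If $\theta\le1-\eps$, then BP synchronizes.
\item[(ii)] If $1+\eps\le\theta\le2-\eps$, $r_0\ge1$ almost surely and
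$\Prob(r_0>1)>0$, then $\liminf_t\Delta_t\ge c(\eps)>0$.
\end{enumerate}
In both cases $\Lambda_t\ge L-\eps/10$ for all $t\ge1$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Taking $L=1$ and $\rho=(1+\eps)e/k$ in part (ii), with the initial messages of
Remark~1 above, shows that the constant $e$ in Corollary~\ref{cor:allk}(i)
cannot be increased.

\subsection{Proof of Theorem~\ref{thm:window}}

Write $\kappa=k\rho$ and $\gamma_0=\ln\kappa+\ln\ln\kappa$, so that
$\gamma=\gamma_0+\zeta$.

\paragraph{In and above the window, with $\gamma\le k^{3/2}$:}
For $\theta\in[\frac12,2]$, the solution $L>1$ of $\kappa Le^{-L}=\theta$ is
$\gamma_0-\ln\theta+o(1)$. It corresponds to the density
\[
Le^{\theta/(2L)}=\gamma_0+\frac\theta2-\ln\theta+o(1).
\]
The function $\theta/2-\ln\theta$ decreases on $(0,2]$. It equals $\frac12$ at
$\theta=1$ and $1-\ln2$ at $\theta=2$. Also, $\kappa Le^{-L}$ decreases for
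$L\ge1$, and $L\exp(\kappa e^{-L}/2)$ is continuous and unbounded. By the
intermediate value theorem, there is $\eps'=\eps'(\eps)>0$ with the following
property. Each $\zeta\ge\frac12+\eps$ arises from some $L\ge1$ with
$\theta\le1-\eps'$, and each $\zeta$ in part (ii) arises from some $L\ge1$ with
$1+\eps'\le\theta\le2-\eps'$. Proposition~\ref{prop:main} now applies.

\paragraph{The range $\gamma\ge k^{3/2}$:}
By Lemma~\ref{lem:first}(ii), we have $\Lambda_t\ge\gamma/2$ and
$N_t\le k^{-20}$ at $t=1$. If these bounds hold at time $t$, then
Lemma~\ref{lem:key}(ii) gives $\Lambda_{t+1}\ge\gamma/2$. Moreover,
Lemma~\ref{lem:first}(i) gives
$N_{t+1}\le k2^k\gamma e^{-s\gamma/2}N_t\le N_t/2$. So BP synchronizes.

\paragraph{The range $d\le k^4$:}
Here Lemma~\ref{lem:first} gives $N_1\le1$, and then
$N_{t+1}\le2k^5e^{-c(k-2)}N_t\le N_t/2$.

\paragraph{Below the window, with $d\ge k^4$:}
We have $N_t\le k^{-20}$ for $1\le t\le k^2$. We claim that $\Lambda_t\le5$ for
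some $1\le t\le4k$. If not, then $m_t\le e^{-5}$ at these times, and the times
in $[3k,4k]$ are regular by Lemma~\ref{lem:reg}(ii). At such a time
$m_t\ge\rho e^{-\gamma}\ge k^{-2}$, so Lemmas~\ref{lem:key}(i)
and~\ref{lem:reg}(iii) give $1-2\pb\ge(1-o(1))m_t/2$. Hence, for some
$\tau=1-o(1)$,
\[
\frac{\Lambda_t}{\Lambda_{t+1}}
\ge\frac{\Lambda_t}{\gamma}\exp\bigl(\tau\kappa e^{-\Lambda_t}/2\bigr)
\ge\frac{g(\Lambda_t)}{\gamma},\qquad\text{where}\quad
g(\Lambda)=\Lambda+\frac\tau2\,\kappa\Lambda e^{-\Lambda}.
\]
The function $g$ decreases on $[5,\ln\kappa]$. For $\Lambda\ge\ln\kappa$,
\[
g(\Lambda)\ge\Lambda+\frac\tau2\,e^{\gamma_0-\Lambda}
\ge\gamma_0+1+\ln(\tau/2)\ge\gamma+\eps/2 .
\]
So $\Lambda_t$ shrinks by a factor of at least $1+\eps/(2\gamma)$ in each of
$k$ consecutive steps. This is impossible, since
$5<\Lambda_t\le\gamma=O(\ln k)$. The claim follows.

Now suppose that $\Lambda_t\le5$ and $\Delta_t\le k^{-20}$. Since
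$Z^\circ\le2XX'$, we have $1-2\pb\ge\rho e^{-10}/2-4\Delta_t$. Therefore
$\Lambda_{t+1}\le d\pb^{\,k-2}\le e^{-c'k}$ for some $c'=c'(\rho)>0$. It
remains to see that the distance from (b) contracts, for then these bounds
persist.

If $\rho<1$, then $\sigma\le1/(1-\rho)$, and $\sigma$ lies between $1$ and $R$.
So $|\sigma-1|\le C_\rho(|\ln R|\wedge1)$. Using \eqref{eq:cl} and
$|\ln r|\wedge1\le2|r-1|$, we obtain
$\Delta_{t+1}\le2C_\rho kd\pb^{\,k-2}\Delta_t\le\Delta_t/2$.

If $\rho=1$, then $p^\circ\le1-P$. So from the next time onward
$\pb\le\Lambda_t+2N_t\le3k^{-20}$, and hence $\pb^{\,s}\le\frac14$.
Lemma~\ref{lem:first}(i) then gives $N_{t+1}\le N_t/2$. \qed

\section{Conclusion}
\label{sec:concl}

For random $k$-SAT with large $k$, the reduction of belief propagation to
survey propagation needs no special initial messages, except in one window of
densities. There it does need them, because the SP messages are unstable
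within the larger message space of the extended MRF.

Several questions remain. We locate the endpoints of the window only up to
$o(2^k/k)$. For $k=3$ and $k=4$, our criterion does not reach $\rho=1$ near the
satisfiability threshold. Theorem~\ref{thm:fixed}(ii) and the cavity values
in~\cite{MPR,MMZ} suggest that for $k=3$ and $\rho=1$ the window is roughly
$3.92<\alpha<4.15$, but we have not proved this. Our results on random
formulas let $n\to\infty$ before $t\to\infty$, and they do not assert that the
surveys themselves converge. Finally, BP and SP give different marginals inside
the window. It would be interesting to know whether either gives the true
marginals of the field.

\appendix

\section{Proofs for the first iterations}

\subsection{Proof of Lemma~\ref{lem:first}}
\label{app:first}

Since $|\ln r|\wedge1\le\varphi(r)\wedge1\le\varphi(r)^s$, we have
$\Delta_t\le N_t$.

(i) By Lemma~\ref{lem:point}, a new message satisfies
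$\varphi(r)^s\le\sum_jz_j^s(P_j')^s\varphi(R_j)^s$. The three factors in each
term are independent. We have
$\E(P')^s=\exp(-d\,\E[1-(1-\eta)^s])\le e^{-s\Lambda_t}$. By subadditivity of
the $s$th power, $\varphi(R)^s\le\prod_u(1+\varphi(r)^s)-1$, and the right side
has mean $e^{N_t}-1$. Jensen's inequality gives $\E p^s\le\pb^{\,s}$. Exchanging
the two sides shows that $\Prob(p>\frac12)\le\frac12$, so
$\E p^s\le(1+2^{-s})/2$.

(ii) At time $0$, each of $\ln X$, $\ln X'$, $\ln(XR')$ and $\ln(X'R)$ is a
compound Poisson variable. Its mean is $d$ times a positive constant, and its
jumps have an exponential moment. By Chernoff's bound there is $c_1>0$ such
that all four exceed $c_1d$, outside an event of probability at most
$4e^{-c_1d}$. Suppose that $c_1d\ge1$. Outside that event,
\[
\Bigl|\frac1\sigma-1\Bigr|\le\max\Bigl\{\frac1{X'},\frac1{X'R}\Bigr\}
\le e^{-c_1d},\qquad
\frac\rho Z\le\frac{2}{XR'}\le2e^{-c_1d}.
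\]
The second bound gives the claim about $\Lambda_1$, and the first gives
$\varphi(\sigma)\le2e^{-c_1d}$. In all cases $\varphi(\sigma)\le R+1/R$. Choose
$s$ so small that $\E r_0^{\pm2s}\le1+c_1/2$. Then
$\E(R+1/R)^{2s}\le2e^{c_1d/2}$. By the Cauchy--Schwarz inequality,
$\E\varphi(\sigma)^s\le Ce^{-c_2d}$ for some $C,c_2>0$. After enlarging $C$,
this also holds when $c_1d<1$. Hence
\[
N_1\le kd\Bigl(\frac{1+2^{-s}}2\Bigr)^{k-2}Ce^{-c_2d}\le e^{-c(d+k)}
\]
for a suitable $c>0$ and all large $k$.

(iii) By (i), $N_{t+1}\le2kdN_t$ as long as $N_t\le1$. Since
$k^2\ln(2kd)=O(k^3)=o(d)$, the claim follows from (ii). \qed

\subsection{Proof of Lemma~\ref{lem:reg}}
\label{app:reg}

(i) Let $Y=\ln((X-\rho)/R)$, and let $Y'$ be the same quantity for the
$s$-side. These variables are i.i.d., and $w\le e^{Y-Y'}$. (If both equal
$-\infty$, set $Y-Y'=0$.) We have $Y=\ln X-\ln R+\ln(1-\rho P)$ and
$\Prob(\rho P>\frac12)\le2m_t$. So $Y$ lies in an interval of length $3A$ with
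probability at least $\frac34$.

We now use a pigeonhole argument of the kind in~\cite{AY}. For $1\le v\le A$,
divide that interval into at most $4A/v$ pieces of length at most $v$. By the
Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:anti}
\Prob(|Y-Y'|\le v)\ge\frac{v}{8A}.
\end{equation}
By symmetry, $\Prob(w>e^v)\le\frac12(1-\frac{v}{8A})$. Take
$v=\max\{1,40A(\ln k)/k\}$. A new message has $x\le\min_jw_j$, because
$\eta\le p_j$. Therefore
\[
d\,\Prob(x_{t+1}>e^v)\le\gamma\Bigl(1-\frac v{8A}\Bigr)^{k-1}\le k^{-5/2}.
\]
A message with $x\le e^v$ satisfies
$\ln(1+x)\le(1+\ln(1+x))\eta\le3v\eta$. So the contribution of such messages to
$\ln X$ at time $t+1$ has variance at most $9v^2\Lambda_{t+1}\le9v^2\gamma$.
By Chebyshev's inequality, $\ln X$ has spread at most $30v\sqrt\gamma$. This is
at most $\max\{A/2,k^{4/5}\}$ for large $k$.

Next let $\psi=1/(1+e^{Y'-Y})$. Then $p\le\psi$ and $\E\psi=\frac12$. By
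\eqref{eq:anti} with $v=1$,
\[
q\le\E\psi^2=\frac12-\E[\psi(1-\psi)]\le\frac12-\frac1{50A}.
\]
If $A\le k^{4/5}$, it follows that $dq^{k-3}=4\gamma(2q)^{k-3}\le\xi$. Finally,
$\E\eta_{t+1}^2=q^{k-1}$.

(ii) At time $0$ we have $m_0\le1/100$. Both $\ln X$ and $\ln R$ have variance
$O(d)$, and hence spread at most $d$. For $1\le t\le k^2$,
Lemma~\ref{lem:first}(iii) shows that $\ln R$ has spread at most $2$. By (i),
the spreads at time $t\le t_1$ are at most $\max\{2^{-t}d,k^{4/5}\}$. This
equals $k^{4/5}$ when $t\ge2k$. The last assertion of (i) completes the proof.

(iii) The variable $e^{\Lambda_t}P$ has mean $1$ and variance
$\exp(d\,\E\eta_t^2)-1\le2\xi$, which gives the first claim. For the second,
let $T=\sum_s\eta\le\ln X'$. For $u\ge0$ we have
$\E e^{-uT}\le\exp(-u\Lambda_t+u^2\xi/2)$. Hence
\[
\Prob(X'<2)\le\Prob\bigl(T\le\Lambda_t-\tfrac14\bigr)
\le e^{-1/(32\xi)}\le\xi/d . \qed
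\]

\section{Proof of Proposition~\ref{prop:main}}
\label{app:main}

\subsection{Control of the surveys}

Put $y=\theta/(2L)$, $\;u_t=\Lambda_t-L$ and $u_*=\eps/10$. Then $y\le1$ and
$Ly\le1$, so $L\le\gamma=Le^y\le\min\{eL,L+2\}$. In particular $d\ge2^{k-1}$,
and $u_t\le2$ for $t\ge1$. If $u_t\ge-u_*$, then $\Lambda_t\ge0.95$ and
$m_t=2ye^{-u_t}/k\le3/k$.

Define
\[
f(u)=L\exp\bigl(y(1-e^{-u})\bigr)-L .
\]
Then $f(0)=0$ and $f'(u)=\frac\theta2\exp(-u+y(1-e^{-u}))>0$. Since
$\theta\le2-\eps$, it follows that
\begin{equation}
\label{eq:f}
f(u)\le(1-\eps/2)u\quad\text{for }u\ge0,\qquad
f(-u_*)\ge-\frac\theta2e^{u_*}u_*\ge-(1-\eps/4)u_* .
\end{equation}
For $-u_*\le u_t\le2$ and $|\tau|\le1$, expanding the logarithm and using
$Ly\le1$ gives
\begin{equation}
\label{eq:scalar}
\gamma\Bigl(1-\frac{m_t}2(1+\tau)\Bigr)^{k-1}=L+f(u_t)+O(|\tau|+1/k),
\end{equation}
with an absolute implied constant.

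Suppose that $t\ge1$ and $u_t\ge-u_*$, and that either $\Delta_t\le k^{-3}$ or
$r_t\ge1$ almost surely. We claim that $u_{t+1}\ge-u_*$. Indeed, apply
Lemma~\ref{lem:key}(ii) and \eqref{eq:scalar} with $\tau=m_t$. The term
$4\Delta_t$, when present, changes $\Lambda_{t+1}$ by at most
$4k\gamma\Delta_t=o(1)$. So $u_{t+1}\ge f(-u_*)-o(1)$, and the claim follows
from \eqref{eq:f}.

Lemma~\ref{lem:first} gives $u_1\ge-u_*$, and $\Delta_t\le k^{-20}$ for
$1\le t\le t_0:=3k$. So $u_t\ge-u_*$ at all these times, and $t_0$ is regular
by Lemma~\ref{lem:reg}(ii).

We record three facts about a regular time $t$ with $u_t\ge-u_*$. Let
$\mathcal E$ be the event $\{X'<2\}$. By Lemma~\ref{lem:reg} and
\eqref{eq:var},
\begin{equation}
\label{eq:facts}
dq^{k-3}\le\xi,\qquad d\,\Prob(\mathcal E)\le\xi,\qquad
\sigma\le1+2\rho P'\le2\ \text{ outside }\mathcal E .
\end{equation}
Moreover, time $t+1$ is regular provided that $u_{t+1}\ge-u_*$ and that
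$\ln R$ has spread at most $k^{4/5}$ at time $t+1$.

\subsection{Synchronization when $\theta\le1-\eps$}

The quantity $\Gamma_t$ may be infinite, so we use two truncated substitutes:
\[
\Phi_t=d\,\E[\,|r_t-1|\wedge1\,],\qquad\Psi_t=d\,\E[(r_t-1)^2\wedge1].
\]
Note that $\Psi_t\le\Phi_t$ and $\Phi_t/2\le\Delta_t\le2\Phi_t$. Suppose that
$t$ is regular, $u_t\ge-u_*$ and $\Phi_t\le k^{-9}$. Then $u_{t+1}\ge-u_*$, and
so $\Lambda_t/\Lambda_{t+1}\le3$. Also $\pb=\frac12-O(1/k)$, so that
$\lambda_t=(1+o(1))km_t\Lambda_{t+1}$. Since $L\ge1$, we have
$km_t\Lambda_t=k\rho\Lambda_te^{-\Lambda_t}\le\theta e^{u_*}$. Hence
\begin{equation}
\label{eq:mult}
\lambda_t\le(1-\eps/2)\,\Lambda_{t+1}/\Lambda_t .
\end{equation}

Let $\mathcal B$ be the event that the $u$-side contains a message with
$|r-1|>\frac12$. Then $\Prob(\mathcal B)\le4\Psi_t$. Let $W+1$ be the product
of $1+\varphi(r)$ over the $u$-side messages with $|r-1|\le\frac12$. These
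messages satisfy $\varphi(r)\le|r-1|+2(r-1)^2$, so
$\E W\le e^{\Phi_t+2\Psi_t}-1$.

Outside $\mathcal B$, Lemma~\ref{lem:point} gives $Q|\sigma-1|\le WJ$. On
$\mathcal B$ we use the bound
$(Q|\sigma-1|)\wedge1\le z+\mathbf 1_{\mathcal E}$, whose right side is
independent of the $u$-side. Since $d\,\E z\le2\gamma\le2k^{3/2}$,
Lemma~\ref{lem:key}(iii) and \eqref{eq:facts} give
\[
\Phi_{t+1}\le d(k-1)\,\E[(Q|\sigma-1|)\wedge1]
\le\lambda_t\bigl(e^{\Phi_t+2\Psi_t}-1\bigr)+k^3\Psi_t .
\]
Since $\sigma$ lies between $1$ and $R$, we also have
\[
(Q|\sigma-1|)^2\wedge1\le(z^2+\mathbf 1_{\mathcal E})(|\sigma-1|\wedge1)
\le2(z^2+\mathbf 1_{\mathcal E})(|\ln R|\wedge1).
\]
The last two factors are independent. By \eqref{eq:cl}, the Cauchy--Schwarz
inequality and \eqref{eq:facts},
\[
\Psi_{t+1}\le d(k-1)^2\,\E[(Q|\sigma-1|)^2\wedge1]\le8k^2\xi\,\Phi_t .
\]

Set $\Xi_t=(\Phi_t+k^4\Psi_t)/\Lambda_t$. Combining these bounds with
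\eqref{eq:mult}, we obtain
\[
\Xi_{t+1}\le\frac{(1-\eps/2)(e^{\Phi_t+2\Psi_t}-1)+3k^3\Psi_t+24k^6\xi\Phi_t}
{\Lambda_t}\le(1-\eps/4)\,\Xi_t .
\]
At time $t_0$ we have $\Xi_{t_0}\le k^{-15}$. Whenever $\Xi_t\le k^{-15}$, we
have $\Phi_t\le k^{-9}$, and so $\ln R$ has spread at most $2$. Thus all our
assumptions persist by induction, and $\Delta_t\le2\gamma\Xi_t$ decays
exponentially.

\subsection{Failure of synchronization when $1+\eps\le\theta\le2-\eps$}

Here $r_t\ge1$ almost surely for every $t$, and so $u_t\ge-u_*$ for every
$t\ge1$. Define
\[
\Theta_t=d\,\E[1-1/r_t],\qquad D_t=d\,\E[(1-1/r_t)(1-\eta_t)] .
\]
Then $D_t\le\Theta_t\le\Delta_t$ and $\E[1/R]=e^{-\Theta_t}$. We will bound
$D_t$ from below. First note that $D_t>0$ for every $t$. Indeed $\pb>0$ at
every step, so by \eqref{eq:var} and \eqref{eq:cl} the property
$\Prob(r_t>1)>0$ is preserved.

\paragraph{All times $t\ge t_0$ are regular:}
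Let $t$ be regular. At time $t+1$, the expected number of messages on one side
that have an input in $\mathcal E$ is at most $k\xi$. Every other message
satisfies $r-1\le\sum_j2\rho P'_jz_j$. The expected sum of $r-1$ over these
other messages is therefore at most
\[
2m_t\,d(k-1)\pb^{\,k-2}\le4km_t\gamma\le8e^{1+u_*}Ly<24 .
\]
By Markov's inequality, $0\le\ln R\le480$ with probability at least $0.9$ at
time $t+1$. Hence $t+1$ is regular, and $\Theta_{t+1}\le25$. By the
Cauchy--Schwarz inequality, for all $t\ge t_0$,
\begin{equation}
\label{eq:TD}
\Theta_t-D_t\le\sqrt{25\xi}=o(1).
\end{equation}

\paragraph{A lower bound on the growth of $D_t$:}
Let $t\ge t_0$. Since $R,R'\ge1$, we have $Z\le RR'(X+X')$. By
Lemma~\ref{lem:reg}(iii),
\begin{equation}
\label{eq:h}
1-2\pb\;\ge\;h:=\E\Bigl[\frac{\rho}{RR'(X+X')}\Bigr]
\;\ge\;(1-o(1))\,\frac{m_t}2\,e^{-2\Theta_t}.
\end{equation}
Put
\[
F=\frac{\rho(1-1/R)}{R'(X+X')}\in[0,1].
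\]
By \eqref{eq:var} and \eqref{eq:cl}, a new message satisfies
$r-1\ge v:=\sum_jz_jF_j$. Therefore
\[
(1-1/r)(1-\eta)\ge v(1-v-\eta)\ge v-2\sum_{j,l}F_jz_jz_l .
\]
The product $z_jz_l$ is at most a product of $k-3$ factors $p_i^2$ with
distinct indices $i\ne j$. So $\E[F_jz_jz_l]\le q^{k-3}\E F$. Using
\eqref{eq:facts} and $\pb\le\frac12$, we get
\[
D_{t+1}\ge(k-1)\bigl(d\pb^{\,k-2}-2k\xi\bigr)\E F
\ge(2-o(1))\,k\Lambda_{t+1}\,\E F .
\]
On the $u$-side, $1-1/R\ge\sum_b(1-1/r_b)\prod_{b'\ne b}1/r_{b'}$. The Mecke
formula now gives
\[
\E F\ge d\int\Bigl(1-\frac1r\Bigr)\,
\E\Bigl[\frac{\rho}{RR'((1+x)X+X')}\Bigr]\,\nu_t(\mathrm dx,\mathrm dr)
\ge D_t\,h .
\]
Finally, $km_t\Lambda_{t+1}=\theta e^{-u_t}\Lambda_{t+1}/L$ and
$\Lambda_{t+1}/L\ge1-u_*$. Together with \eqref{eq:h}, this yields
\begin{equation}
\label{eq:grow}
D_{t+1}\ge(1-o(1))\,\theta\,(1-u_*)\,e^{-u_t-2\Theta_t}\,D_t .
\end{equation}
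In particular, $D_{t+1}\ge e^{-53}D_t$ for all $t\ge t_0$.

\paragraph{Completion of the proof:}
Let $c_0=c_0(\eps)\le\eps/100$ be a small positive constant, and call a time
$t\ge t_0$ \emph{quiet} if $D_t\le c_0$. At a quiet time $\Theta_t\le2c_0$, by
\eqref{eq:TD}. If $c_0$ is small enough, then \eqref{eq:h}, \eqref{eq:scalar}
and \eqref{eq:f} give
\[
u_{t+1}\le(1-\eps/2)\max\{u_t,0\}+\eps u_*/4 .
\]
Recall that $u_t\le2$. So after some number $n_0=n_0(\eps)$ of consecutive
quiet times we have $u_t\le u_*$, and this remains true until the run of quiet
times ends. At each further quiet time of the run, \eqref{eq:grow} gives
$D_{t+1}\ge(1+\eps/2)D_t$.

Since $D_{t_0}>0$, some time is not quiet. From then on, each run of quiet
times is preceded by a value $D_t>c_0$, and $D_t$ can decrease only on entering
the run and during its first $n_0$ steps. Therefore
\[
\liminf_{t\to\infty}\Delta_t\ge\liminf_{t\to\infty}D_t
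\ge c_0\,e^{-53(n_0+1)}>0 . \qed
\]

\end{document}
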